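\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\Prf}{\noindent{\bf Proof}.\quad }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\df}{\operatorname{def}}
\newcommand{\mc}{\mathcal}

\title{Regular Graphs of Large Girth are not\\ Pseudo $2$--Factor Isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with a $2$--factor is pseudo $2$--factor isomorphic when the numbers of cycles in any two of its $2$--factors agree modulo $2$. Abreu, Labbate and Sheehan showed that no regular graph of even degree at least $8$ has this property. They asked about the other degrees, and singled out the cubic case as a major problem. We prove that one absolute constant bounds the girth of all pseudo $2$--factor isomorphic regular graphs of degree at least $3$. More strongly, a $2$--edge--connected $k$--regular graph in this class has no subgraph of large girth and average degree close to $k$, so it contains linearly many disjoint cycles of bounded length. In particular, snarks whose $2$--factors consist of odd cycles have bounded girth, although snarks in general do not.
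\end{abstract}

\section{Introduction}

Graphs are simple and, unless we say otherwise, finite.

Let $G$ be a graph having a $2$--factor. It is {\em $2$--factor hamiltonian} if each $2$--factor is connected, {\em $2$--factor isomorphic} if any two $2$--factors are isomorphic, and {\em pseudo $2$--factor isomorphic} if any two have the same number of cycles modulo $2$. The last class contains the other two, and $PU(k)$ denotes the set of its $k$--regular members. For instance, $PU(3)$ contains $K_4$, $K_{3,3}$, the Petersen, Heawood, Pappus and Coxeter graphs, the dodecahedron and the Flower snarks.

Funk, Jackson, Labbate and Sheehan \cite{FJLS} showed that $2$--factor hamiltonian regular bipartite graphs have degree at most $3$, and this was extended to the pseudo $2$--factor isomorphic case in \cite{ADJLS}. Without bipartiteness, Abreu, Labbate and Sheehan \cite{ALS} proved that $PU(k)=\emptyset$ for even $k\ge 8$. They asked whether the same holds for $k=6$ and for odd $k\ge5$, whether $K_5$ is the only $4$--edge--connected member of $PU(4)$, what the members of $PU(3)$ look like, and which snarks have only odd cycles in their $2$--factors. Their proof rests on Thomassen's solution of the even cycle problem and does not reach the small degrees. We refer to \cite{LR} for a survey.

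The cubic case has been studied mainly for bipartite graphs. A classification proposed in \cite{ADJLS} was refuted by Goedgebeur \cite{Go}. Later Abreu, Goedgebeur, Jooken, Romaniello and Van den Eede \cite{Gray} found that the Gray graph, of girth $8$, belongs to $PU(3)$, and they asked for bipartite examples of larger girth. We know of no published bound on the girth of the members of $PU(3)$, bipartite or not.

Here we obtain a restriction that applies in every degree. There is an absolute constant $g_0$ such that, for $k\ge3$, no member of $PU(k)$ has girth $g_0$ or more (Corollary \ref{girth}). In a $2$--edge--connected $k$--regular graph it is enough that some subgraph, however small a part of the graph it is, has large girth and average degree close to $k$ (Theorem \ref{main}). Thus the $2$--edge--connected members of $PU(k)$ have linearly many disjoint short cycles (Corollary \ref{short}). This answers the four questions above for graphs of large girth (for snarks, cf.\ Section \ref{snarks}), and it shows that the search proposed in \cite{Gray} can succeed for only finitely many girths. We do not settle these questions for small girth, and our constants are very large.

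The proof finds a small subgraph with $2$--factors of both parities whose deletion leaves a graph with a $2$--factor. Candidates are constructed in Section \ref{constr}. In Section \ref{existence} we show that, inside a suitably chosen part of the graph, an obstruction to deleting a candidate would contain a smaller candidate.

\section{Preliminaries}

We write $|G|$ for the order of $G$. For disjoint vertex sets $X,Y$, the numbers of edges inside $X$, between $X$ and $Y$, and leaving $X$ are $e(X)$, $e(X,Y)$ and $\partial(X)$. A graph is {\em nearly $k$--regular} if it is $2$--edge--connected and all its vertices have degree $k$, except possibly one of degree $k-1$.

\begin{defin}
{\em (i) A} switch {\em consists of a cycle $Z=z_1z_2\dots z_{2m}$, with $m$ even, and $m$ disjoint paths. Each path joins a vertex $z_i$ with $i$ odd to a vertex $z_j$ with $j$ even, and has nothing else in common with $Z$.}

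{\em (ii) A subgraph $R$ of a graph $W$ is} $L$--spaced {\em if every path of $W$ of length at most $L$ with both ends in $R$ is contained in $R$.}
\end{defin}

Suppose that $R$ is $L$--spaced, $W$ has girth greater than $L$, and $2h+1\le L$. Then the vertices within distance $h$ of $R$ induce the graph $R$ with disjoint trees hanging from its vertices. We call the distance from $R$ the {\em depth}.

\begin{lemma}\label{switch}
A switch has two $2$--factors whose numbers of cycles have different parity.
\end{lemma}

\Prf
Add to the $m$ paths one of the two perfect matchings of $Z$. The paths and the two matchings define bijections $\pi,\mu_1,\mu_2$ from the odd to the even indices, and the cycles of the two $2$--factors correspond to those of $\pi^{-1}\mu_1$ and $\pi^{-1}\mu_2$. These permutations have opposite signs, because $\mu_1^{-1}\mu_2$ is an $m$--cycle and $m$ is even.\qed

We need two known results.

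\begin{theorem}[Tutte \cite{Tu}]\label{tutte}
Let $f$ be a positive even integer. A graph $G$ has no $f$--factor if and only if there are disjoint sets $I,J\subseteq V(G)$ with
$$\Theta(I,J):=f|J|-f|I|+\sum_{v\in I}d_{G-J}(v)-q\le-2 .$$
Here $q$ counts the {\em odd} components of $G-I-J$, that is, the components $Q$ with $e(Q,I)$ odd.
\end{theorem}

Let $G$ be nearly $k$--regular, let $R\subseteq V(G)$, let $(I,J)$ be such a pair for $G-R$, and put $S=V(G)\setminus(R\cup I\cup J)$. Multiply the inequality by $k$ and express $k|I|$ and $k|J|$ by counting the edges of $G$ at $I$ and at $J$. This gives
\begin{equation}\label{count}
\begin{split}
2f\,e(J)+2(k-f)\,e(I)+f\,e(J,S)+(k-f)\,e(I,S)-kq+2k-f\qquad\\
\le f\,e(I,R)-f\,e(J,R).
\end{split}
\end{equation}

\begin{theorem}[Pyber, R\"odl and Szemer\'edi \cite{PRS}]\label{prs}
There is a constant $C$ such that every graph of maximum degree $\Delta\ge2$ and average degree at least $C\log\Delta$ has a cubic subgraph.
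\end{theorem}

Fix $k\ge3$. If $W$ has maximum degree at most $k$ and $X\subseteq V(W)$, put $\df(X)=k|X|-2e(X)$ and $\df(W)=\df(V(W))$. A vertex of degree less than $k$ is {\em deficient}. For $0<\alpha\le1/2$, a nonempty graph $W$ is {\em $\alpha$--minimal} if
$$\df(X)\le\alpha|X|+|X|^{2/3}$$
holds for $X=V(W)$ and for no other nonempty $X$. Extremal choices of this kind go back to Mader \cite{Ma} and to Koml\'os and Szemer\'edi \cite{KS}. Every nonempty graph with $\df(W)\le\alpha|W|$ has an $\alpha$--minimal induced subgraph. A forest on $x\ge1$ vertices has deficiency at least $x+2>x/2+x^{2/3}$, so an $\alpha$--minimal graph contains a cycle.

\begin{lemma}\label{iso}
Let $W$ be $\alpha$--minimal and $X\subseteq V(W)$ with $0<|X|\le|W|/2$. Then
$$|X|\le(5\,\partial(X))^{3/2}\qquad\text{and}\qquad\df(X)\le\alpha|X|+7\,\partial(X).$$
\end{lemma}

\Prf
Let $Y=V(W)\setminus X$, $x=|X|$ and $y=|Y|$. By concavity,
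\begin{equation}\label{concave}
x^{2/3}+y^{2/3}-(x+y)^{2/3}\ge(2-2^{2/3})x^{2/3}\ge\tfrac25x^{2/3}\qquad(0<x\le y).
\end{equation}
We have $\df(X)+\df(Y)=\df(W)+2\partial(X)$. Minimality applied to $X$ and $Y$ gives $2\partial(X)\ge\frac25x^{2/3}$. Applied to $Y$ alone, it gives $\df(X)\le\alpha x+x^{2/3}+2\partial(X)\le\alpha x+7\partial(X)$.\qed

From now on $\rho$ is a multiple of $8$, sufficiently large in terms of $k$. We put
$$\varepsilon=\rho^{-5},\qquad L=\lfloor\rho/(8\log_2k)\rfloor-1,$$
and we take $g$ sufficiently large in terms of $k$ and $\rho$. Constants hidden in $O(\cdot)$ depend only on $k$ and $\rho$. A subgraph of $W$ is {\em safe} if it is $L$--spaced and no deficient vertex of $W$ is within distance $1000$ of it. We consider subgraphs of two {\em types}: switches, and cycles of length divisible by $4$. The next statement is proved in Section \ref{constr}, independently of Sections \ref{existence} and \ref{snarks}.

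\begin{prop}\label{supply}
Let $W$ have maximum degree at most $k$ and girth at least $g$. Let $X\subseteq V(W)$ be nonempty with $\df(X)\le\rho^{-4}|X|$. Then $W[X]$ contains a subgraph of each type that is safe in $W$ and has at most $|X|^{2/5}$ vertices.
\end{prop}

\section{Existence theorems}\label{existence}

The next two lemmas share the following setting. We have $\rho^{-5}\le\alpha\le\rho^{-4}/2$, and $W$ is an $\alpha$--minimal graph of girth at least $g$. Since $|W|\ge g$, we have $\df(W)\le2\alpha|W|$, so Proposition \ref{supply} applies to $V(W)$. Fix a type, and let $R$ be a safe subgraph of $W$ of that type with as few vertices as possible. Then
$$g\le|R|\le|W|^{2/5}.$$
Let $P$ be the set of vertices of depth $1$. Each of them has exactly one neighbour in $R$, and $|P|\le k|R|$. We write $W-R$ for $W-V(R)$.

\begin{lemma}\label{linked}
Let $X$ induce a connected subgraph of $W-R$, with $|X|\le|W|/2$, and let $j=|X\cap P|$. Suppose that fewer than $16j$ edges of $W-R$ leave $X$. Then $j=1$, and $X$ induces a tree containing no deficient vertex of $W$.
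\end{lemma}

\Prf
We have $\partial(X)<17j$, so Lemma \ref{iso} gives
$$|X|\le(85j)^{3/2},\qquad\df(X)\le\alpha|X|+119j .$$
If $j=1$ then $|X|<1000$, and the conclusion holds because $R$ is safe and the girth is large. Assume that $j\ge2$.

We claim that $|X|\ge119j/\alpha$. If not, then $\df(X)<238j$. Let $h=\lfloor(L-1)/2\rfloor$. For $u\in X\cap P$, let $X_u$ be the component containing $u$ of the graph induced by the vertices of $X$ of depth at most $h$. The $X_u$ are disjoint trees, and each reaches depth $h$ because $X$ is connected and $j\ge2$. At least half of them contain fewer than $476$ deficient vertices of $W[X]$.

In such a tree, follow a path from $u$ to depth $h$. Each of its first $476$ vertices is deficient in $W[X]$ or carries a side branch of $X_u$. So some side branch, starting at depth at most $477$, contains no deficient vertex of $W[X]$. That branch has at least $2^{h-477}$ vertices. Hence $|X|\ge j\,2^{h-478}\ge119j\rho^5\ge119j/\alpha$, which proves the claim.

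It follows that $\df(X)\le2\alpha|X|$. By Proposition \ref{supply}, $W$ has a safe subgraph of the same type as $R$ with at most $|X|^{2/5}\le(85k|R|)^{3/5}<|R|$ vertices. This contradicts the choice of $R$.\qed

Call an edge of a graph {\em weak} if it lies in an edge cut of size at most $3$ with at least two vertices on each side.

\begin{lemma}\label{remove}
Suppose that $W$ is a subgraph of a nearly $k$--regular graph $G$, that $W$ contains no weak edge of $G$, and that $G-R$ has no $2$--factor. Then $W$ is not bipartite, but it has a nonempty bipartite subgraph $Y$ with $\df(Y)\le6\alpha|Y|$.
\end{lemma}

\Prf
Apply Theorem \ref{tutte} to $G-R$ with $f=2$, choosing $I\cup J$ maximal. Let $S=V(G)\setminus(V(R)\cup I\cup J)$. The letter $Q$ always denotes a component of $G[S]$.

Every $Q$ has minimum degree at least $2$. For suppose that $v\in Q$ has $d\le1$ neighbours in $Q$ and $a$ neighbours in $I$. If $a\ge2$, moving $v$ into $J$ changes $\Theta$ by at most $2-a+(a\bmod2)\le0$. If $a\le1$, moving $v$ into $I$ changes $\Theta$ by at most $-2+a+d+((a+d)\bmod2)\le0$. Either move contradicts maximality.

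Let $\xi$ be $1$ on $I$, $-1$ on $J$ and $0$ on $S$. Give an edge of $G-R$ the weight $w=4$, $2k-4$, $2$ or $k-2$ according as it is of the kind $JJ$, $II$, $JS$ or $IS$, and weight $0$ otherwise. Then $w(uv)=0$ exactly when $\xi(u)+\xi(v)=0$, and
\begin{equation}\label{weight}
(k-1)\,w(uv)\ge2\,|\xi(u)+\xi(v)| .
\end{equation}
All edges of $G$ at $R$ belong to $W$, so (\ref{count}) reads
\begin{equation}\label{basic}
w(G-R)-kq+2k-2\le2\sum_{u\in P}\xi(u).
\end{equation}

Let $c(Q)$ be the weight of the edges of $G-R$ leaving $Q$, plus $2|Q\cap P|$, minus $k$ if $Q$ is odd. An edge from $Q$ to $I$ contributes $k-2$ to $c(Q)$, and any other edge of $G$ leaving $Q$ contributes $2$. Hence $c(Q)\ge\partial_G(Q)-3$, and $c(Q)\ge0$ also when $\partial_G(Q)=2$. As $G$ is $2$--edge--connected, $c(Q)$ is never negative. If an edge of $W$ leaves $Q$, then $\partial_G(Q)\ge4$ because that edge is not weak, and so
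\begin{equation}\label{quarter}
c(Q)\ge\partial_G(Q)/4 .
\end{equation}

Let $E^*$ be the set of edges of $W-R$ of positive weight. Adding $2|S\cap P|$ to both sides of (\ref{basic}) and using (\ref{quarter}), we get $|E^*|/4\le2|P|$. So the values of $\partial_W$ on the components of $W-R-E^*$ add up to at most $17|P|$. By Lemma \ref{iso}, the components of order at most $|W|/2$ together have at most $(85|P|)^{3/2}=O(|W|^{3/5})$ vertices. Hence some component $Y$ has more than $|W|/2$ vertices.

Either $Y$ lies in a component $Q_0$ of $G[S]$, or $Y$ is bipartite with one class in $I$ and the other in $J$. In the second case $\df(Y)\le\df(W)+17|P|\le3\alpha|W|\le6\alpha|Y|$. It therefore suffices to exclude the following two cases.
\begin{enumerate}[(a)]
\item $Y$ lies in $Q_0$. Put $\eta=0$ on $V(W)$, and call a vertex of $W-R$ {\em standard} if it lies in $Q_0$.
\item $Y$ lies in $I\cup J$ and $W$ is bipartite. Put $Q_0=\emptyset$, and let $\eta:V(W)\to\{1,-1\}$ be a proper colouring that agrees with $\xi$ on $Y$. Call a vertex $v$ of $W-R$ {\em standard} if $\xi(v)=\eta(v)$.
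\end{enumerate}
In both cases $\xi=\eta$ at standard vertices, and $\eta(u)+\eta(v)=0$ for $uv\in E(W)$. Also $\sum_{u\in P}\eta(u)=0$. Indeed, $R$ has a $2$--factor, so in case (b) its two colour classes have equal size and send equally many edges to $P$.

Let $E_0$ be the set of edges of $G-R$ with no end in $S\setminus Q_0$. For $u\in P$, let $\phi(u)$ be $2(\xi(u)-\eta(u))$, increased by $2$ if $u\in S\setminus Q_0$. Then $\phi\le4$, and $\phi$ vanishes at standard vertices. Since $2k-2>k$, inequality (\ref{basic}) yields
\begin{equation}\label{final}
w(E_0)+\sum_{Q\ne Q_0}c(Q)<\sum_{u\in P}\phi(u).
\end{equation}
Give an edge $e$ of $W-R$ the {\em charge} $w(e)$ if $e\in E_0$, the charge $1/4$ if $e\in E^*\setminus E_0$, and no charge otherwise. By (\ref{quarter}), the total charge is at most the left side of (\ref{final}).

Let $X$ be a component of the subgraph of $W-R$ induced by the non--standard vertices. It misses $Y$, so $|X|<|W|/2$. We show that the edges with an end in $X$ carry charge at least $\sum_{u\in X\cap P}\phi(u)$. Summing over $X$ then contradicts (\ref{final}).

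Every edge of $W-R$ leaving $X$ ends at a standard vertex. It therefore belongs to $E^*$ and has charge at least $1/4$. So we are done if there are at least $16|X\cap P|$ such edges.

Otherwise, by Lemma \ref{linked}, $X$ is a tree with no deficient vertex of $W$, and $X\cap P=\{u\}$. A vertex of $X\cap S$ would have at least two neighbours in $X\cap S$. As $X$ is a tree, $X\cap S=\emptyset$, and all edges of $W-R$ at $X$ lie in $E_0$. There are $k-1$ edge--disjoint paths in $W-R$ that start at $u$, run through $X$ and end at standard vertices. Along an edge $vv'$, the value of $|\xi-\eta|$ changes by at most $|\xi(v)+\xi(v')|$. By (\ref{weight}) these paths have total weight at least $2|\xi(u)-\eta(u)|\ge\phi(u)$, as required.\qed

\begin{theorem}\label{main}
For every $k\ge3$ there are $g$ and $\varepsilon>0$ with the following property. Let $G$ be a $2$--edge--connected $k$--regular graph or, more generally, a nearly $k$--regular graph. Suppose that $G$ has a subgraph of girth at least $g$ and average degree at least $k-\varepsilon$. Then
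\begin{enumerate}[(i)]
\item $G$ has two $2$--factors whose numbers of cycles have different parity;
\item $G$ has a disconnected $2$--factor containing a cycle of length divisible by $4$.
\end{enumerate}
\end{theorem}

\Prf
The given subgraph contains an $\varepsilon$--minimal graph $W_1$, and $\df(W_1)\le2\varepsilon|W_1|$. We first dispose of the weak edges.

Let $e\in E(W_1)$ be weak. Let $A$ be a side of the corresponding cut with $|A\cap V(W_1)|\le|W_1|/2$. Then $|A\cap V(W_1)|\le15^{3/2}<60$ by Lemma \ref{iso}, and $G[A]$ is connected because $G$ is $2$--edge--connected. Consider the component of $W_1[A\cap V(W_1)]$ that contains an end of $e$. If it contained no deficient vertex of $W_1$, it would be all of $G[A]$. Then $G[A]$ would be a tree on at least two vertices, all of degree $k$ in $G$, and at least four edges would leave it. So $e$ has an end within distance $60$ of a deficient vertex of $W_1$.

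Thus $W_1$ has at most $k^{62}\df(W_1)$ weak edges. After deleting them we find an $\alpha$--minimal subgraph $W_2$ with $\alpha=k^{64}\varepsilon$. Note that $6\alpha\le\rho^{-4}/2$.

Fix a type, and let $R$ be a smallest safe subgraph of $W_2$ of this type. If $G-R$ has no $2$--factor, then by Lemma \ref{remove} the graph $W_2$ contains a bipartite $6\alpha$--minimal graph $W_3$. In that case replace $R$ by a smallest safe subgraph of $W_3$ of the same type. By Lemma \ref{remove} applied to $W_3$, the graph $G-R$ now has a $2$--factor.

So $G$ has a non--spanning subgraph $R$ of each type such that $G-R$ has a $2$--factor. Switches give (i), by Lemma \ref{switch}, and cycles give (ii).\qed

\begin{cor}\label{girth}
There is an absolute constant $g_0$ such that every $k$--regular graph with $k\ge3$, girth at least $g_0$ and at least one $2$--factor satisfies (i) and (ii) of Theorem \ref{main}. In particular, for $k\ge3$, all members of $PU(k)$ have girth less than $g_0$.
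\end{cor}

\Prf
Take $g_0$ larger than the values of $g$ and $1/\varepsilon$ for $k=3,4,5$. Let $G$ be as stated. Among the components obtained by deleting all bridges of $G$, let $B$ be one incident with at most one bridge. Then $B$ is nearly $k$--regular. No bridge lies in a $2$--factor, so $G-B$ has a $2$--factor (or is empty), and it is enough to prove (i) and (ii) for $B$.

The average degree of $B$ is at least $k-1/g_0$, so Theorem \ref{main} applies if $k\le5$. If $k\ge6$, then $B$ has a $4$--factor. To see this, consider (\ref{count}) with $f=4$ and $R=\emptyset$. An odd component sends at least three edges to $I$, or one edge to $I$ and at least one to $J$. These edges contribute at least $k$, so the left side is positive, which is impossible. Each component of the $4$--factor is $2$--edge--connected and has a $2$--factor. Apply Theorem \ref{main} with $k=4$ to one of them.\qed

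\begin{cor}\label{short}
For every $k\ge3$ there are $g$ and $c>0$ such that every $2$--edge--connected $G\in PU(k)$ contains at least $c|G|$ disjoint cycles of length less than $g$.
\end{cor}

\Prf
Take a maximal family of disjoint cycles of length less than $g$, with $\nu$ members. Deleting their vertices leaves a graph of girth at least $g$, order at least $|G|-g\nu$ and deficiency at most $kg\nu$. By Theorem \ref{main}, $kg\nu\ge\varepsilon(|G|-g\nu)$.\qed

The Gray graph shows that $g_0\ge9$. Two questions remain.

\begin{prob}
What is the least possible value of $g_0$?
\end{prob}

\begin{prob}
Is there a complete graph that is a minor of no $2$--edge--connected member of $PU(3)$?
\end{prob}

\section{Snarks}\label{snarks}

By a {\em snark} we mean a bridgeless cubic graph that has no proper $3$--edge--colouring. A graph is {\em odd $2$--factored} if none of its $2$--factors contains an even cycle. The Petersen graph and the Flower snarks are examples \cite{ALS}. A list of all cyclically $4$--edge--connected odd $2$--factored snarks was conjectured in \cite{ALS}, and Abreu, Labbate, Rizzi and Sheehan \cite{ALRS} showed that it is incomplete. Kochol \cite{Ko} constructed snarks of arbitrarily large girth. Our results show that no such construction exists within the odd $2$--factored class.

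\begin{cor}
Odd $2$--factored snarks have girth less than $g_0$. Moreover, there are absolute constants $g$ and $c>0$ such that each of them, of order $n$, contains at least $cn$ disjoint cycles of length less than $g$.
\end{cor}

\Prf
In an odd $2$--factored graph, the number of cycles of any $2$--factor has the parity of the order. So each component of an odd $2$--factored snark lies in $PU(3)$, and Corollaries \ref{girth} and \ref{short} apply.\qed

\section{Appendix: spaced constructions}\label{constr}

In this section we prove Proposition \ref{supply}. We first select a sparse family of trees that interact only near their leaves. Then we show how disjoint paths can be made pairwise non--adjacent. Finally we use both tools to assemble a switch.

\bigskip

\noindent{\bf (1) Families of trees.}

Choosing a sparse random set of roots in a graph of large girth is an idea used for subdivisions by Gir\~ao and Hunter \cite{GH} and by Kuang and Wang \cite{KW}; see also K\"uhn and Osthus \cite{KO}. We need a version for branching trees, because every vertex on the cycle of a switch has degree three.

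The {\em comb} is obtained from a path of length $\rho$, its {\em spine}, by attaching a path of length $\rho$, a {\em tooth}, at each inner vertex. It has $\rho+1$ leaves, $\tau:=\rho^2+1$ vertices and diameter less than $3\rho$. A path of length $\rho$ is regarded as its own spine. For a family $\mc C$ of trees, $\ell(\mc C)$ is the number of vertices that are a leaf of some member.

\begin{lemma}\label{family}
Let $k\ge3$, and let $\rho$ be any sufficiently large multiple of $8$. Let $H$ be a nonempty graph of maximum degree at most $k$ and girth greater than $10\rho$, with $\df(H)\le\rho^{-3}|H|$. Let ``close'' be a reflexive symmetric relation on $V(H)$ in which each vertex is close to at most $2^{\rho/8}$ vertices. Let $T$ be the comb or the path of length $\rho$. Then $H$ contains a nonempty family $\mc C$ of copies of $T$ with $|\mc C|\ge\rho^3\ell(\mc C)$, such that any two members $C,C'$ satisfy one of the following.
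\begin{enumerate}[(a)]
\item No vertex of $C$ is close to a vertex of $C'$.
\item They have exactly one common leaf $u$, and $C\cap C'$ is a tree whose vertices are at distance less than $\rho/4$ from $u$. If $u$ is an end of both spines, then the spines share a positive even number of edges.
\end{enumerate}
\end{lemma}

\Prf
Put $b=k-1$, $s=\rho/4$, $p=b^{-\rho/6}$ and $\theta=k^{-1}b^{-s/2}$, so that $p\theta\ge b^{-\rho/3}$. Extend $H$ to a $k$--regular graph $\hat H$ by attaching infinite trees at the deficient vertices. By the girth, two copies of $T$ that meet do so in a tree.

For a subtree $T'$ of $T$, the number of embeddings of $T'$ in $\hat H$ that send a given vertex to a given vertex is
$$D(T')=k^{-|E(T')|}\prod_{v\in V(T')}\frac{k!}{(k-d_{T'}(v))!}.$$
Write $D=D(T)$. Each embedding of $T'$ has $D/D(T')$ extensions to $T$. If $T'$ is a path of length $s$, then $D(T')\ge b^s$. If $T'$ is the subtree spanned by $j\ge2$ leaves of $T$, then it has at least $(j-1)\rho$ edges, hence at least $(j-1)(\rho-1)$ inner vertices, and $D(T')\ge b^{(j-1)(\rho-1)}$. The number of embeddings of $T$ in $H$ itself is at least $D(|H|-\tau\df(H))\ge D|H|/2$.

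We make three kinds of independent random choices. First, put each vertex of $H$ in a set $U$ with probability $p$.

Second, for each $u\in V(H)$ and each path of $\hat H$ starting at $u$ whose length is zero, or odd and less than $s$, choose one of its extensions by one edge uniformly at random. A path of length $s$ from $u$ is {\em good} if it follows all choices made for its initial segments. This has probability $\theta$. Two distinct good paths from $u$ share a positive even number of edges.

Third, mark each embedding of $T$ in $H$ with probability $\pi/(p\theta)^{\lambda}$, where $\lambda$ is the number of leaves of $T$ and $\pi=8\rho^3p/D$. This is at most $1$, since $D\ge b^{(\lambda-1)(\rho-1)}$.

The {\em stem} of a leaf of $T$ is the path formed by the first $s$ edges of its tooth or spine. An embedding is {\em active} if it is marked, its leaves lie in $U$, and its stems are good. This has probability $\pi$. Condition on a given embedding being active. We bound the expected number of other active embeddings that {\em conflict} with it in one of three ways.
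\begin{itemize}
\item They have no common leaf but contain close vertices. The expectation is at most $\tau^22^{\rho/8}D\pi=8\rho^3\tau^22^{\rho/8}p$.
\item They have exactly one common leaf, and share a path of length $s$ starting there. The expectation is at most $\tau^4Db^{-s}\pi/(p\theta)=8k\rho^3\tau^4b^{-s/2}$.
\item They have exactly $j\ge2$ common leaves. The expectation is at most
$$\tau^{2j}Db^{-(j-1)(\rho-1)}\pi/(p\theta)^j\le8\rho^3\bigl(\tau^2b^{1/2-\rho/6}\bigr)^j .$$
\end{itemize}
For large $\rho$, the sum of all these bounds is less than $1/2$. Let $\mc C$ consist of the active embeddings that conflict with no other active embedding. Any two of them satisfy (a) or (b), and
$$\mathbb E|\mc C|\ge D|H|\pi/4=2\rho^3\,\mathbb E|U| .$$
So some outcome has $|\mc C|>\rho^3|U|\ge\rho^3\ell(\mc C)$.\qed

We record some properties of such a family. Two members meet if and only if they share a leaf. Members with a common leaf have different stems there, so each vertex is a leaf of at most $k^{\rho/4}$ members. The leaves of $T$ are at distance at least $\rho$ from each other, so three members with a common vertex have a common leaf. Hence, if no three members of $\mc A\subseteq\mc C$ share a leaf, inclusion--exclusion shows that their union $F$ satisfies
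\begin{equation}\label{euler}
|E(F)|-|V(F)|=(\text{number of intersecting pairs in }\mc A)-|\mc A| .
\end{equation}

The {\em incidence graph} of the family is the bipartite graph joining each member to its leaves. By (\ref{euler}), the union of the members on a shortest cycle of this graph contains a cycle of $H$. So if $H$ has girth at least $g$, the incidence graph has girth at least $2g/\tau$.

The {\em spine graph} has the leaves as vertices and, for each member, an edge joining the ends of its spine. A cycle of the spine graph gives a cycle of the incidence graph, which we call a {\em ring}. Consider a ring with $t$ members in which only consecutive members meet. Consecutive spines share an initial segment of even length $s_i$, with $2\le s_i<\rho/4$. We call its last vertex a {\em junction}. The parts of the spines between junctions form a cycle of $H$, the {\em cycle of the ring}. Its length is $t\rho-2\sum s_i\equiv0\pmod4$.

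\begin{cor}\label{cycle}
Under the hypotheses of Lemma \ref{family}, $H$ has a cycle $Z$ whose length is divisible by $4$ and at most $\rho(2\log_2|H|+2)$, such that any two close vertices of $Z$ are within distance $2\rho$ along $Z$.
\end{cor}

\Prf
Take $T$ to be the path. The spine graph has a subgraph of minimum degree at least $3$, and hence a cycle of length at most $2\log_2|H|+2$. Let $Z$ be the cycle of this ring. Close vertices of $Z$ lie on equal or consecutive members.\qed

\noindent{\bf (2) Induced linkages.}

Let $A_1,\dots,A_{2m}$ be disjoint vertex sets in a graph. An {\em $n$--linkage} is a set of $mn$ disjoint paths, $n$ of which start in $A_i$ for each odd $i$, and $n$ of which end in $A_i$ for each even $i$. The next lemma is a variant of the induced Menger theorem of Hendrey, Norin, Steiner and Turcotte \cite{HNST}, and we follow their proof.

\begin{lemma}\label{induced}
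If a graph of maximum degree at most $\Delta$ has a $2^{2\Delta^2}$--linkage, then it has a $1$--linkage whose union is an induced subgraph.
\end{lemma}

\Prf
Partition the edges greedily into $2\Delta^2$ induced matchings, and treat them in turn. At each step we replace a $2n$--linkage $\mc P$ by an $n$--linkage $\mc P'$ on a subset of its vertices.

Let $M$ consist of the edges of the current matching that join vertices of $\mc P$ but are not edges of $\mc P$. Form a network from $\mc P$ and $M$ by adding a source for each odd $i$ and a sink for each even $i$, joined to the ends of paths of $\mc P$ in $A_i$. Contract $M$ and send half a unit along each path of $\mc P$. This flow has value $n$ at each source and sink, and at most $1$ through any other vertex. So there is an integral flow with the same properties. It lifts to an $n$--linkage $\mc P'$ that uses every edge of $M$ whose two ends it visits.

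Suppose that an edge $uv$ of $\mc P$ has both ends on $\mc P'$ but is not used by $\mc P'$. Before contraction, $u$ meets just two edges of the network outside $M$, and one of them is $uv$. So $\mc P'$ uses an edge of $M$ at $u$, and likewise at $v$. This is impossible, as $M$ is an induced matching. By induction, every edge of a treated matching with both ends on the current linkage belongs to that linkage. The final linkage is therefore induced.\qed

\noindent{\bf (3) Proof of Proposition \ref{supply}.}

Delete from $W[X]$ all vertices within distance $1000$, in $W[X]$, of a deficient vertex of $W[X]$. At most $k^{1001}\df(X)$ vertices are deleted, so the remaining graph $H$ is nonempty and has $\df(H)\le\rho^{-3}|H|$. No deficient vertex of $W$ is within distance $1000$ of $H$. Since $|X|\ge g$, it suffices to find in $H$ a subgraph of each type that is $L$--spaced in $W$ and has $O(|H|^{1/3}\log^3|H|)$ vertices.

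Call two vertices of $H$ close if their distance in $W$ is at most $L$. This is allowed, as $k^{L+1}\le2^{\rho/8}$. By the girth, the cycle given by Corollary \ref{cycle} is $L$--spaced. It remains to find a switch.

\medskip

\noindent{\em Step 1: a well connected family of combs.}
Let $\mc C$ be a family of combs given by Lemma \ref{family}, and put $K=\rho^3$. Let $\mc D\subseteq\mc C$ be a minimal nonempty subfamily with
$$K\ell(\mc D)\le|\mc D|+|\mc D|^{2/3},$$
and put $n=|\mc D|=O(|H|)$. For $\mc X\subseteq\mc D$, let $\kappa(\mc X)=\ell(\mc X)+\ell(\mc D\setminus\mc X)-\ell(\mc D)$. This is the number of leaves that $\mc X$ shares with the rest of $\mc D$. As in Lemma \ref{iso}, minimality and (\ref{concave}) give
\begin{equation}\label{combiso}
K\kappa(\mc X)\ge\tfrac25|\mc X|^{2/3},\qquad K\ell(\mc X)\le2|\mc X|+K\kappa(\mc X)\qquad(0<|\mc X|\le n/2).
\end{equation}
Suppose that a vertex is a leaf of exactly $d\ge1$ combs of $\mc D$. Deleting them reduces $\ell$ by at least $1$, so $K\le d+d^{2/3}$ by minimality. Thus $d\ge K/2$.

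Let $\mc N$ be the incidence graph of $\mc D$. Let $\mc G$ be the graph on $\mc D$ in which combs are adjacent when they meet. Its maximum degree is at most $\Delta:=(\rho+1)k^{\rho/4}$. Put $N=2^{2\Delta^2}$, let $r$ be the least integer with $2^{r-1}\ge2\Delta N$, and put $\Lambda=4r+20$.

\medskip

\noindent{\em Step 2: every nonempty $\mc X\subseteq\mc D$ with $K\ell(\mc X)\le3|\mc X|$ contains a ring of $O(\log|\mc X|)$ combs that is $\Lambda$--spaced in $\mc N$.}
The spine graph of $\mc X$ has average degree at least $2\rho^3/3$ and maximum degree at most $k^{\rho/4}$. By Theorem \ref{prs} it has a cubic subgraph, whose girth is at least $g/\tau$. Apply Corollary \ref{cycle} to this subgraph, with $3$ in place of $k$ and a sufficiently large constant $\rho'$ in place of $\rho$. Here two vertices are close if their distance in $\mc N$ is at most $\Lambda+2$.

We obtain a ring of $O(\log|\mc X|)$ combs. Two of its vertices that are joined in $\mc N$ by a path of length at most $\Lambda$ are joined in the ring by a path of length at most $4\rho'+2$. The two paths coincide, by the girth of $\mc N$.

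\medskip

\noindent{\em Step 3: the cycle and its legs.}
Choose a shortest $\Lambda$--spaced ring in $\mc N$, with $t$ combs. Step 2 applies to $\mc D$, so $g/\tau\le t=O(\log n)$. Only consecutive combs of the ring meet. Let $Z=z_1\dots z_{2m}$ be the cycle of the ring. Then $m$ is even and $m=O(t)$. By (\ref{euler}), $Z$ is the only cycle in the union of the combs of the ring.

Each $z_i$ receives a {\em leg}. If $z_i$ is not a junction, it lies on just one spine of the ring, and its leg is the tooth of that comb at $z_i$. If $z_i$ is a junction, let $v$ precede it on the common segment of the two spines. This segment has length at least $2$, so $v$ is an inner vertex of both spines. The leg is then the edge $z_iv$ followed by the tooth at $v$ in one of the two combs. Each leg starts with an edge outside $Z$. Hence the legs are disjoint and meet $Z$ only in their first vertices. Let $a_i$ be the leaf at which the leg of $z_i$ ends.

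Measure depth in $\mc N$ from the ring. Up to depth $2r+9$, the graph $\mc N$ consists of the ring with hanging trees, and each $a_i$ has depth $1$. The {\em children} of a comb of depth $d$, where $1\le d\le2r+2$, are the combs of depth $d+2$ that meet it. There are at least $\rho(K/2-1)\ge4K$ of them, and different combs have disjoint sets of children.

Form $A_i$ by taking exactly one child of each comb of depth $2r-2$ in the branch at $a_i$. Then $|A_i|\ge2^{r-1}\ge2\Delta N$. Let $\mc B$ be the set of combs of depth at most $2r$ that lie in no $A_i$, and put $\mc G'=\mc G-\mc B$. Let $\mc S$ be the set of combs of $\mc G'$ that meet a comb of $\mc B$. Then $\mc S$ contains every $A_i$, and $|\mc S|=O(t)$. Each comb of $\mc S$ has depth between $2r$ and $2r+2$, has all its children in $\mc G'$, and shares exactly one leaf with $\mc B$.

\medskip

\noindent{\em Step 4: a flow.}
Give each edge of $\mc G'$ capacity $1$. We claim that there is a flow in which $\Delta N$ units enter at each $A_i$ with $i$ odd, and $\Delta N$ units leave at each $A_i$ with $i$ even.

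Suppose not. By the max--flow min--cut theorem there are $j\ge1$ and a partition of $V(\mc G')$ into two parts, each containing at least $j$ of the sets $A_i$, with $e<\Delta Nj$ edges between them. Let $\mc X$ be the smaller part, and put $\sigma=|\mc X\cap\mc S|$. Then $\sigma\ge2\Delta Nj>2e$. So at least $\sigma/2$ combs of $\mc X\cap\mc S$ have all their children in $\mc X$, and $|\mc X|\ge2K\sigma$. On the other hand, $\kappa(\mc X)\le e+\sigma\le2\sigma$. Now (\ref{combiso}) gives
$$K\ell(\mc X)\le3|\mc X|\qquad\text{and}\qquad|\mc X|=O(t^{3/2}).$$
By Step 2 there is a $\Lambda$--spaced ring of $O(\log t)$ combs. Since $t\ge g/\tau$ is large, this contradicts the choice of our ring.

\medskip

\noindent{\em Step 5: the flow can be supported on few combs.}
Build an integral flow by $m\Delta N=O(t)$ augmentations along shortest augmenting paths. At any stage, let $\mc X_d$ be the set of combs within distance $d$ of the source in the residual network, and put $y_d=\min\{|\mc X_d|,n-|\mc X_d|\}$.

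At least $\kappa(\mc X_d)-|\mc S|$ edges of $\mc G'$ leave $\mc X_d$, and the net flow along them is $O(t)$. Hence at least $\kappa(\mc X_d)/2-O(t)$ of them can be traversed outwards in the residual network. By (\ref{combiso}) there are constants $c_1,c_2>0$ such that
$$|\mc X_{d+1}|\ge|\mc X_d|+c_1y_d^{2/3}\qquad\text{whenever }y_d\ge c_2t^{3/2}.$$
So only $O(n^{1/3})$ values of $d$ have $y_d\ge c_2t^{3/2}$. The combs of a shortest augmenting path lie at distinct distances from the source, so there are $O(n^{1/3}+t^{3/2})$ of them. The whole flow therefore uses $O(n^{1/3}\log^3n)$ combs.

At most $\Delta$ units pass through any comb. Dividing the flow by $\Delta$ and using integrality, we obtain an $N$--linkage in the subgraph of $\mc G'$ induced by these combs. By Lemma \ref{induced}, that subgraph contains an induced $1$--linkage $\mc P$.

\medskip

\noindent{\em Step 6: the switch.}
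For each $i$, exactly one path of $\mc P$ has an end in $A_i$. Extend it through the ancestors of that end, of depths $2r-2,2r-4,\dots,2$. Let $\mc A$ consist of the combs of the ring and of the $m$ extended paths. Each added comb of depth $2r-2$ has just one neighbour in $\mc G'$, namely its child in $A_i$, and combs of smaller depth have none. So the extended paths are induced and pairwise non--adjacent in $\mc G$. They meet the combs of the ring only at their end combs, within distance $\rho/4$ of the corresponding leaves $a_i$, and hence only on the corresponding legs.

Suppose that a path of $\mc P$ joins $A_i$ to $A_j$. The combs of the extended path and the legs of $z_i$ and $z_j$ form a connected graph that meets $Z$ exactly in $z_i$ and $z_j$. These $m$ graphs are disjoint. Choosing a path from $z_i$ to $z_j$ in each of them, we obtain a switch $R$ with $O(|H|^{1/3}\log^3|H|)$ vertices.

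Finally, let $F$ be the union of the combs of $\mc A$. The graph $\mc G[\mc A]$ is triangle--free and has $|\mc A|+m$ edges. By (\ref{euler}),
$$|E(F)|-|V(F)|=m=|E(R)|-|V(R)| .$$
Both graphs are connected, so $F$ is $R$ with trees attached. Consider a path of $W$ of length at most $L$ with both ends in $R$, say in the combs $C,C'\in\mc A$. Its ends are close, so $C$ and $C'$ meet. By the girth the path lies in $C\cup C'\subseteq F$, and therefore in $R$. Thus $R$ is $L$--spaced.\qed

\end{document}
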